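# The exact minimax risk of clustering in slowly mixing Gaussian hidden Markov models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaddouri and Ndaoud bounded the minimax clustering risk of the two-state Gaussian hidden Markov model. They also found the exact recovery threshold to first order when the expected number of transitions $n\delta$ is at least $C\log n$. We determine the risk up to a universal factor for $n\delta\ge1$, and up to a factor $1+o(1)$ when $n\delta\to\infty$ and almost full recovery is possible. Both results hold in every dimension, unless the risk is exponentially small in $n$, and one adaptive polynomial-time estimator attains them. We also give a necessary and sufficient condition for exact recovery, and the sharp threshold for weak recovery.

## 1. Setting and results

We observe $X_i=\eta_i\theta+\xi_i\in\mathbb R^d$ for $i\in[n]$. In matrix form, $X=\theta\eta^\top+W$, where $W$ has independent standard Gaussian entries. As in [KN], the noise level is known, and we normalize it to one.

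The labels form a stationary symmetric Markov chain on $\{\pm1\}$, independent of $W$. Thus the *switches* $\{\eta_j\ne\eta_{j+1}\}$ are independent events of probability $\delta$. Throughout, $1/n\le\delta\le1/2$. Put
$$\ell(u,\eta)=\min_\pm\frac1n\#\{i:u_i\ne\pm\eta_i\},\qquad \Psi=\inf_{\tilde\eta}\sup_{\|\theta\|\ge\Delta}E\,\ell(\tilde\eta,\eta),\qquad r^2=\frac{\Delta^4}{\Delta^2+d/n}.$$
The estimators in the infimum may be randomized and may know $\delta$ and $\Delta$. We write $\bar\Phi$ for the standard Gaussian tail and $\phi$ for its density.

### Previous results

The best previous results are those of Kaddouri and Ndaoud [KN].

- For $n\delta> C$, $\Psi\gtrsim 1\wedge(\delta/r^2)$ if $r\le1$, and $\Psi\gtrsim\delta\bar\Phi(r(1+o(1)))$ if $r>1$.
- For $n\delta\ge\log n$, an adaptive estimator has risk $\lesssim e^{-cn\delta}+1\wedge(\delta/r^2)$ if $r\le 1$, and $\lesssim e^{-cn\delta}+\delta\bar\Phi(r(1-o(1)))$ if $r>1$. For $n\delta\ge 1$ their bound has an additional logarithmic loss.
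- For $n\delta\ge C\log n$, the threshold for $n\Psi\to0$ is $r^2=(2+o(1))\log(n\delta)$.

These bounds differ by an additive term $e^{-cn\delta}$ and, for large $r$, by a factor $e^{o(r^2)}$.

Without Markov structure, the parameter $r$ and the first-order threshold are due to Ndaoud [N]; see also [CY]. For scalar chains with known parameters and rare transitions, smoothing errors were studied in [Y, SAD].

### New results

Let $\hat\eta$ be the polynomial-time estimator of Section 3. It does not use $\theta$, $\Delta$ or $\delta$. Write $\widehat\Psi=\sup_{\|\theta\|\ge\Delta}E\,\ell(\hat\eta,\eta)$ and
$$\psi=\min\{1,\ \delta(1+r^{-2})\bar\Phi(r)\}.$$

**Theorem 1 (the rate).** There are universal constants $c,c_0,C,n_0>0$ such that, for $n\ge n_0$ and all $d,\delta,\Delta$, we have $\widehat\Psi\le C\psi+Ce^{-cn}$. If $r^2\le c_0n$, then
$$c\psi\le\Psi\le\widehat\Psi\le C\psi .$$

Let $U,U'$ be independent random walks started at $0$ with $N(-2\mu^2,4\mu^2)$ steps. Define
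$$\kappa(\mu)=E\min\Big\{\sum_{t\ge0}e^{U_t},\ \sum_{t\ge1}e^{U'_t}\Big\},\qquad L=\log\frac{1-\delta}\delta .$$

**Theorem 2 (the constant).** Suppose $n\delta\to\infty$, $r^2/\delta\to\infty$ and $r^2=o(n)$, with $d$ arbitrary. Then
$$\Psi\sim\widehat\Psi\sim\psi^*:=\delta(1-\delta)\Big[\kappa(r)+2\bar\Phi(r)e^{-L^2/(2r^2)}\Big].$$
In particular,
$$\Psi\sim\frac{\delta\log2}{r^2}\ \text{ if }r\to0,\qquad \Psi\sim2\delta(1-\delta)\big(1+e^{-L^2/(2r^2)}\big)\bar\Phi(r)\ \text{ if }r\to\infty .$$

**Theorem 3 (exact recovery).** Let $n\to\infty$, with any $d$ and any $\delta\ge1/n$. Put
$$z_n=r^2-2\log(n\delta)+\log\big(1+\log(n\delta)\big).$$
The following are equivalent:

1. $z_n\to+\infty$;
2. $n\widehat\Psi\to0$;
3. $n\Psi\to0$;
4. some estimator satisfies $\inf_{\|\theta\|\ge\Delta}P(\tilde\eta=\pm\eta)\to1$.

If $z_n\to-\infty$, this infimum tends to $0$ for every estimator.

The last result concerns the window $r^2\asymp\delta$, where [KN] show that $\Psi$ is of constant order. Random guessing has risk $1/2-o(1)$. Put
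$$\chi=\frac{1+(1-2\delta)^2}{1-(1-2\delta)^2},\qquad\lambda=\frac{n\chi\Delta^4}{d}.$$

**Theorem 4 (weak recovery).** Suppose $n\delta\to\infty$ and $\liminf d/(n\delta)>0$.

- If $\limsup\lambda<1$, then $\Psi\to1/2$.
- If $\liminf\lambda>1$, then $\limsup\Psi<1/2$, and a polynomial-time estimator achieves this.

For $\delta\to0$, the threshold $\lambda=1$ reads $r^2\sim2\delta/(1+\sqrt{2n\delta/d})$. It is therefore not a function of $r^2/\delta$ alone. For $\delta=1/2$ it is the classical PCA threshold; see [BMVVX, PWBM]. Thresholds of the same form are known for heteroscedastic spiked models with $d\asymp n$ and well-conditioned covariances [HYFB, ZM]. Those results do not cover Markov labels or $\delta\to0$.

The estimator in Theorem 4 is not adaptive. We do not find the limit of $\Psi$ above the threshold when $r^2\asymp\delta$.

**Conventions.** Constants $c,C$ may change from line to line. They are universal, except that in asymptotic arguments they may depend on the bounds assumed for the sequence. In the proofs,
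$$a=\|\theta\|^2,\qquad r_s^2=\frac{a^2}{a+d/s},\qquad r=r_n,\qquad R=nr^2,\qquad \varepsilon=\delta/r^2 .$$
Note that $\varepsilon\ge1/R$, and $s/n\le r_s^2/r^2\le1$ for $s\le n$.

## 2. Scalar quantities

For $\mu>0$ and $t\in\mathbb R$,
$$\bar\Phi(\mu+t)=e^{-\mu t}\phi(\mu)\int_0^\infty e^{-\mu u}e^{-(u+t)^2/2}\,du .$$
The integral is at most $\min(1/\mu,\sqrt{2\pi})$, and it equals $\mu^{-1}(e^{-t^2/2}+O(1/\mu))$. Hence
$$\bar\Phi(\mu+t)\le Ce^{-\mu t}\bar\Phi(\mu),\qquad \bar\Phi(\mu+t)=e^{-\mu t}\bar\Phi(\mu)\big(e^{-t^2/2}+o(1)\big),\tag{1}$$
where $o(1)\to0$ uniformly in $t$ as $\mu\to\infty$. We also use the standard bound $|(\log\bar\Phi)'(\mu)|\le1+\mu$.

Consider scalar observations $Y_j=\mu\eta_j+N(0,1)$. The Bayes error for $\eta_i$, given $Y_i$ and both neighbouring labels, is
$$G(\mu)=2\delta(1-\delta)\bar\Phi(\mu)+(1-\delta)^2\bar\Phi(\mu+L/\mu)+\delta^2\bar\Phi(\mu-L/\mu).$$
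It is nonincreasing in $\mu$, since one can add noise to the data. By (1), uniformly in $\delta$,
$$G(\mu)\sim2\delta(1-\delta)\big(1+e^{-L^2/(2\mu^2)}\big)\bar\Phi(\mu)\qquad(\mu\to\infty).\tag{2}$$

Next consider the window $[-k,k]$. For $-k\le t<k$, let $u^t$ be the path equal to $+1$ up to time $t$ and to $-1$ afterwards. Let $p_t$ be the density of $Y$ under this path, and put
$$\kappa_k(\mu)=\int\min\Big\{\sum_{t\ge0}p_t,\ \sum_{t<0}p_t\Big\},\qquad\kappa_0=0 .$$
This is the least possible sum, over these $2k$ paths, of the probabilities of misclassifying the central label. For any fixed path on the window, the laws of $Y$ at amplitudes $\mu$ and $\mu'$ satisfy
$$\mathrm{TV}\le\sqrt k\,|\mu-\mu'|.\tag{3}$$

**Lemma 5.**

(a) $\kappa_k\uparrow\kappa$, both are nonincreasing in $\mu$, and $|\kappa_k(\mu)-\kappa_k(\mu')|\le2k^{3/2}|\mu-\mu'|$.

(b) $\kappa_k(\mu)\ge2k\bar\Phi(\mu\sqrt k)$ and $\kappa(\mu)-\kappa_k(\mu)\le C(1+\mu^{-2})e^{-k\mu^2/2}$. In particular, $\kappa(\mu)\asymp\mu^{-2}$ for bounded $\mu$.

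(c) $\kappa(\mu)\sim2\bar\Phi(\mu)$ as $\mu\to\infty$, and $\mu^2\kappa(\mu)\to\log2$ as $\mu\to0$.

*Proof.* (a) Dividing by $p_0$ gives $\kappa_k=E\min\{\sum_{t=0}^{k-1}e^{U_t},\sum_{t=1}^ke^{U'_t}\}$. Monotonicity in $\mu$ follows by adding noise, and the last bound follows from (3).

(b) Pairing $p_t$ with $p_{t-k}$ gives the first bound.

For the second, note that $Ee^{U_t}=1$ and $Ee^{U_t/2}=e^{-t\mu^2/2}$. Split $V=\sum_{t\ge0}e^{U_t}$ into blocks of length $\lceil\mu^{-2}\rceil$. Subadditivity of the square root and Jensen's inequality give $E\sqrt V\le C(1+1/\mu)$. Truncating one of the two series lowers their minimum by at most the minimum of its tail and the other series. Since $\min(x,y)\le\sqrt{xy}$, we get $\kappa-\kappa_k\le2e^{-k\mu^2/2}(E\sqrt V)^2$.

(c) Bounding the minimum of two sums by the sum of all pairwise minima gives
$$2\bar\Phi(\mu)=\kappa_1\le\kappa\le2\sum_{m\ge1}m\bar\Phi(\mu\sqrt m).$$
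This proves the first claim.

For the second, write $U_t=B(4\mu^2t)-2\mu^2t$ with $B$ a Brownian motion, and let $4\mu^2k\to M$. Then $4\mu^2\sum_{t<k}e^{U_t}\to\int_0^Me^{B(u)-u/2}du$ almost surely. The convergence also holds in $L^1$, because the means converge. By Dufresne's identity [D], $\int_0^\infty e^{B(u)-u/2}du$ has the law of $2/\mathcal E$, with $\mathcal E$ standard exponential. Letting $M\to\infty$ and using (b),
$$4\mu^2\kappa(\mu)\to E\frac2{\max(\mathcal E,\mathcal E')}=4\int_0^\infty\frac{e^{-x}-e^{-2x}}x\,dx=4\log2.\qquad\square$$

In proving Theorem 2 we may pass to subsequences. It therefore suffices to treat two cases:

- **(A)** $r\to\infty$. Then $\psi^*\sim G(r)$.
- **(B)** $r$ is bounded. Then $\delta\to0$ and $\psi^*\sim\delta\kappa(r)\asymp\varepsilon$.

In both cases $\psi^*\asymp\psi$.

## 3. The estimator

Block averaging before a spectral step comes from [ZW, KaN, KN]. Refining each label with a pilot that leaves it out is in the spirit of [GMZZ] and of the cross-fitting in [KN].

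**Directions.** Let $S\subset[n]$ have size $s$, and let $X_S$ be the matrix of the corresponding columns. For $m\le s$, cut the ordered set $S$ into $m$ consecutive blocks whose sizes differ by at most one. Let $V_m\subset\mathbb R^S$ be the space of vectors constant on each block. Define
$$(\hat m,\hat v_S)\in\arg\max_{m,\ v\in V_m,\ \|v\|=1}\big\{\|X_Sv\|-5\sqrt m\big\},\qquad\hat a_S=\frac{\|X_S\hat v_S\|^2-d}{s}.$$
Also put $\check v_S=\operatorname{sign}(v^{\rm top})/\sqrt s$, where $v^{\rm top}$ is a top right singular vector of $X_S$.

**Transition probability.** For $u\in\{\pm1\}^f$ and a power of two $h\le f$, let $\pi_h(u)$ be the fraction of $j\in\mathbb Z/f\mathbb Z$ with $u_j\ne u_{j+h}$. Let $\hat h$ be the first $h\in\{1,2,4,\dots\}$ with $\pi_h(u)\ge1/8$, and put
$$\hat\delta(u)=\max\Big\{\frac1n,\ \frac{1-(1-2\pi_{\hat h}(u))_+^{1/\hat h}}2\Big\}.$$
If there is no such $h$, put $\hat\delta(u)=1/n$.

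**The label at site $i$.** Let $F$ consist of the last $\lfloor n/4\rfloor$ indices if $i\le n/2$, and of the first $\lfloor n/4\rfloor$ indices otherwise.

1. From $X_F$, compute
$$\hat r=\frac{\hat a_F}{\sqrt{\hat a_F+d/n}},\qquad\hat\delta=\hat\delta(\operatorname{sign}\hat v_F),\qquad\hat\varepsilon=\frac{\hat\delta}{\hat r^2},\qquad k=1+\Big\lceil\frac{\log^2(1/\hat\varepsilon)}{\hat r^{2}}\Big\rceil.$$
Let $K$ be the least power of two with $K\ge2+\sqrt n/\hat r$. Unless $\hat a_F>0$ and $k\le K\le n/8$, *abort* and output $1$.
2. Let $S=\{j:|j-i|>K\}$, which contains $F$. Take $v=\check v_S$ if $\hat r^{10}\hat\varepsilon\ge1$, and $v=\hat v_S$ otherwise. Choose the sign of $v$ so that it has nonnegative inner product with the restriction of $\hat v_{[n]}$ to $S$. The same $\hat v_{[n]}$ is used for all sites. Put $w=X_Sv/\|X_Sv\|$.
3. Form $Y_j=\langle w,X_j\rangle$ for $j\in[n]$ with $|j-i|\le k$. Output the label at $i$ with the larger posterior probability in the scalar hidden Markov model with amplitude $\hat r$ and transition probability $\hat\delta$. We call this rule the *smoother*.

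The computation takes $O(n^2)$ singular value decompositions and $n$ forward–backward passes.

## 4. Three lemmas

### 4.1 The direction

Fix a path $\eta$ with $N$ switches and a deterministic set $S$ of size $s\ge2$. Put
$$v_0=\eta_S/\sqrt s,\qquad D=\sqrt{as+d},\qquad R_s=sr_s^2 .$$
Then $\sqrt{R_s}=as/D\le\sqrt{as}\le D$.

Choose coordinates with $\theta$ on the first axis. The first row of $X_S$ is $\sqrt{as}\,v_0+g$ with $g$ standard Gaussian. The other rows form a standard Gaussian matrix $W'$. For a unit vector $v$, put
$$\rho=\langle v,v_0\rangle,\qquad\nu(v)=|\langle g,v\rangle|+\big|\|W'v\|-\sqrt d\big|,\qquad\mu(v)=\frac{\langle\theta,X_Sv\rangle}{\|X_Sv\|}.$$
The triangle inequality in $\mathbb R^2$ and direct calculation give
$$\Big|\|X_Sv\|-\sqrt{d+as\rho^2}\Big|\le\nu(v),\qquad\tfrac12\sqrt{R_s}(1-\rho^2)\le D-\sqrt{d+as\rho^2}\le\sqrt{R_s}(1-\rho^2),\tag{4}$$
$$\frac{\mu(v)}{r_s}=\Big(\rho+\frac{\langle g,v\rangle}{\sqrt{as}}\Big)\frac D{\|X_Sv\|}.\tag{5}$$

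**Lemma 6.** There is a random variable $\tau\ge1$ with $P(\tau>x\mid\eta)\le Ce^{-cx^2}$ such that the following hold, for suitable signs of $\hat v_S$ and $\check v_S$.

(a) If $\gamma_S:=((N+1)/R_s)^{1/3}+\tau/\sqrt{R_s}\le c$, then
$$\|\hat v_S-v_0\|^2+|\hat a_S/a-1|+|\mu(\hat v_S)/r_s-1|\le C\gamma_S .$$

(b) If $r_s\ge C$ and $\tau\le\sqrt s/2$, then
$$\|\check v_S-v_0\|^2+|\mu(\check v_S)/r_s-1|\le C\big(e^{-cr_s}+\tau/\sqrt{R_s}\big).$$

In (a), the fraction of incorrect signs of $\hat v_S$ is at most $\|\hat v_S-v_0\|^2$.

*Proof.* For a $p\times m$ standard Gaussian matrix $Z$, we have $\sup_{\|v\|=1}|\|Zv\|-\sqrt p|\le\sqrt m+t$ with probability at least $1-2e^{-t^2/2}$ [DS]. Hence $\nu\le2\sqrt m+1+2t$ on the unit sphere of $V_m$, with probability at least $1-3e^{-t^2/2}$. Take $t=\sqrt m+x$ and sum over $m$. This gives a sub-Gaussian $\tau$ such that
$$\nu(v_0)\le\tau,\qquad\nu(v)\le4\sqrt m+\tau\quad\text{for all }m\text{ and all unit }v\in V_m .$$

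(a) Put $\beta=((N+1)/R_s)^{1/3}$ and $m=\min(s,\lceil\beta^2R_s\rceil)$. Since $\beta^2R_s\ge1$, we have $m\le2\beta^2R_s$. At most $N$ blocks contain both labels, so some unit $v\in V_m$ has $1-\rho^2\le2N/m$. If $m=s$, we can take $v=v_0$. In either case $1-\rho^2\le2\beta$.

Compare the criterion at $(m,v)$ and at $(\hat m,\hat v_S)$, using (4). With $\hat\rho=\langle\hat v_S,v_0\rangle\ge0$, this gives
$$\tfrac12\sqrt{R_s}(1-\hat\rho^2)+\sqrt{\hat m}\le2\beta\sqrt{R_s}+9\sqrt m+2\tau\le C\gamma_S\sqrt{R_s}.$$
So $1-\hat\rho^2\le C\gamma_S$, and both $\nu(\hat v_S)$ and $|\|X_S\hat v_S\|-D|$ are at most $C\gamma_S\sqrt{R_s}$. The claims follow from (5) and $D\sqrt{R_s}=as$.

(b) Let $\rho=\langle v^{\rm top},v_0\rangle\ge0$. Comparing $v^{\rm top}$ with $v_0$ in (4) gives $1-\rho^2\le10/r_s$.

The law of $X_S$ is invariant under right multiplication by orthogonal maps fixing $v_0$. After introducing an independent radius, we may therefore write
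$$v^{\rm top}=\rho v_0+\sqrt{1-\rho^2}\,z/\|z\|,$$
with $z$ standard Gaussian in $v_0^\perp$. Put $y=\sqrt{r_s}/20$. Then $E\operatorname{dist}^2(z,[-y,y]^s)\le se^{-y^2/2}$. By Gaussian concentration we can enlarge $\tau$, keeping its tail bound, so that
$$\|z\|\ge\sqrt s-\tau,\qquad\operatorname{dist}(z,[-y,y]^s)\le\sqrt s\,e^{-y^2/4}+\tau .$$
An incorrect sign at $j$ forces $|z_j|\ge2y$. Hence the fraction $p$ of incorrect signs satisfies
$$p\le C\big(e^{-cr_s}+\tau^2/(sr_s)\big).$$
Also $\|\check v_S-v_0\|^2=4p$ and $\langle\check v_S,v_0\rangle=1-2p$.

The bound on $\nu$ for $m=s$ gives $\|g\|\le5\sqrt s$ and $\|W'^\top W'-dI\|\le C\sqrt sD$. Comparing $\check v_S$ with $v_0$ gives
$$|\langle g,\check v_S\rangle|\le\tau+C\sqrt{sp},\qquad\big|\|W'\check v_S\|^2-d\big|\le CD(\tau+\sqrt{sp}).$$
By (5), $|\mu(\check v_S)/r_s-1|\le C\big(p+(\tau+\sqrt{sp})/\sqrt{R_s}\big)$. Substitute the bound on $p$ and use $\tau\le\sqrt s$. $\square$

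### 4.2 The transition probability

Let $f=|F|$, and let $h_0$ be the power of two in $[1/\delta,2/\delta)$. Let $\mathcal B$ be the event that $h_0>f$ or $\pi_{h_0}(\eta_F)<3/16$. With $N$ the total number of switches, put
$$\Gamma=1+\frac{N+1}{n\delta}+n\delta\,\mathbf 1_{\mathcal B}.$$

**Lemma 7.** We have $P(\Gamma>x)\le Ce^{-cx}$. Moreover, for any random $u\in\{\pm1\}^F$:

(a) if $\ell(u,\eta_F)\le1/32$, then $\hat\delta(u)\le C(N+1)/n$ and $c/\Gamma\le\hat\delta(u)/\delta\le C\Gamma$;

(b) if $n\delta\to\infty$ and $\ell(u,\eta_F)\to0$ in probability, then $\hat\delta(u)/\delta\to1$ in probability.

*Proof.* The terms of $\pi_h(\eta_F)$ that do not wrap around split into $h$ classes of independent variables. Hoeffding's lemma and Hölder's inequality give
$$P\Big(\Big|\pi_h(\eta_F)-\frac{1-(1-2\delta)^h}2\Big|>t+\frac hf\Big)\le2e^{-ct^2f/h}.\tag{6}$$
At $h=h_0$ the centring exceeds $0.43$, so $P(\mathcal B)\le Ce^{-cn\delta}$. Together with the Chernoff bound for $N$ and $n\delta\ge1$, this gives the tail bound for $\Gamma$.

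(a) We have $|\pi_h(u)-\pi_h(\eta_F)|\le2\ell(u,\eta_F)\le1/16$. Since $\pi_{2h}\le2\pi_h$, we have $\pi_{\hat h}(u)<1/4$ if $\hat h>1$. So $\hat\delta\asymp1/\hat h$ whenever $\hat h$ exists.

The inequality $\pi_h(\eta_F)\le h(N+1)/f$ gives $1/\hat h\le16(N+1)/f$. This proves the upper bounds. For the lower bound, $\hat h\le h_0$ outside $\mathcal B$, and $\hat\delta\ge1/n$ on $\mathcal B$.

(b) By the proof of (a), with probability tending to one $\hat h$ is one of boundedly many powers of two $h\asymp1/\delta$. By (6), for each of them $\pi_h(u)=\frac12(1-(1-2\delta)^h)+o_P(1)$. The map $p\mapsto\frac12(1-(1-2p)_+^{1/h})$ is $3/h$-Lipschitz on $[0,1/3]$, and on $[0,1]$ if $h=1$. Hence $\hat\delta-\delta=o_P(\delta)$. $\square$

### 4.3 The smoother with inexact parameters

Fix a path $\eta$ on an interval $J$, and let $Y_j=\mu\eta_j+N(0,1)$ independently. Run the smoother with deterministic parameters satisfying $|\mu/\hat r-1|\le1/10$ and $\hat\delta\le\min(\hat r^2,1/2)$. Put
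$$q=\frac{\hat\delta}{1-\hat\delta},\qquad h=\lfloor\hat r^{-2}\rfloor,\qquad x=q(h+1),\qquad\alpha=\frac\mu{2\hat r},\qquad Z_j=e^{-2\hat r\eta_jY_j}.$$
Then $x\asymp\hat\delta(1+\hat r^{-2})$ and $\hat\varepsilon\le x\le3$.

Let $A_j^-$ be the odds of $-\eta_j$ against $\eta_j$ that the smoother's model assigns, given the observations strictly to the left of $j$. Define $A_j^+$ in the same way on the right. Up to null events, the smoother errs at $i$ exactly when $A_i^-Z_iA_i^+\ge1$. These three factors are independent. By (1),
$$\mathsf p(y):=P(yZ_i\ge1)=\bar\Phi\Big(\mu-\frac{\log y}{2\hat r}\Big)\le Cy^\alpha\bar\Phi(\mu).\tag{7}$$

Write $y=A_{j-1}^-Z_{j-1}$. The forward recursion is $A_j^-=(q+y)/(1+qy)$ if $\eta_{j-1}=\eta_j$, and the reciprocal otherwise. Therefore
$$A_j^-\le q+A_{j-1}^-Z_{j-1}\ \text{ if }\eta_{j-1}=\eta_j,\qquad A_j^-\le1/q\ \text{ always}.\tag{8}$$

**Lemma 8.** Let $1/4\le p\le3/4$. Then $EZ_j^p\le e^{-\hat r^2/5}$. If $\eta$ is constant on $[j-m,j]\subset J$, then
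$$E(A_j^-)^p\le C\big(x^p+x^{-p}e^{-\hat r^2m/5}\big).$$
The same bound holds on the right.

*Proof.* For real $t$, $EZ_j^t=\exp(-2t\hat r\mu+2t^2\hat r^2)$. This gives the first claim, and also $EZ_j^{\pm1}\le e^{5\hat r^2}$.

We first show that $EA_j^-\le C/x$ for every site and every true path. Suppose $j-h-1\in J$, and condition in the smoother's model on the label at that site. The odds $A_j^-$ are at most the sum of the two conditional odds. Each of these has the form
$$\frac{\sum_{u:\,u_j=-\eta_j}\varpi(u)\Lambda(u)}{\sum_{u:\,u_j=\eta_j}\varpi(u)\Lambda(u)},\qquad\varpi(u)=q^{\#\text{switches of }u},\quad\Lambda(u)=\exp\Big(\hat r\sum_{l=j-h}^{j-1}u_lY_l\Big),$$
where $u$ runs over paths on $[j-h-1,j]$ with the given initial label.

For any two paths, $E[\Lambda(u)/\Lambda(u')]\le e^{5\hat r^2h}\le e^5$. Apply Jensen's inequality to the reciprocal of the denominator. The expected ratio is then at most $e^5$ times the same ratio with $\Lambda\equiv1$. That ratio is at most $(1+q)^{h+1}/\min(1,x)\le C/x$, because its denominator contains either the constant path or $h+1$ paths with one switch.

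If $j-h-1\notin J$, the same argument without conditioning gives $EA_j^-\le e^5\le C/x$.

Now iterate (8):
$$A_j^-\le q\sum_{l=0}^{m-1}Z_{j-1}\cdots Z_{j-l}+Z_{j-1}\cdots Z_{j-m}\,A_{j-m}^- .$$
By independence, the last term has $p$-th moment at most $e^{-\hat r^2m/5}(C/x)^p$. Split the sum into blocks of length $h+1$. Subadditivity of $y\mapsto y^p$ and Jensen's inequality bound its $p$-th moment by $\sum_{b\ge0}e^{-b/5}(e^5(h+1))^p$. $\square$

## 5. Upper bounds in Theorems 1 and 2

Choose a small constant $c_1$, then a small $\varepsilon_0$, then a large $n_0$. If $\varepsilon>\varepsilon_0$, then $\psi\ge c$ and there is nothing to prove. Assume $\varepsilon\le\varepsilon_0$, so that $R\ge1/\varepsilon_0$, and fix a site $i$.

### Step 1: a good event

When $\hat r/r\in[1/2,2]$, the radius $K$ takes at most three deterministic values, all at most $4+4n/\sqrt R\le n/8$. Let $\tau$ be the maximum of the variables in Lemma 6 for $F$, for $[n]$, and for the corresponding sets $S$. Each of these sets has $R_s\asymp R$. Put
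$$\gamma=\Big(\frac{N+1}R\Big)^{1/3}+\frac\tau{\sqrt R},\qquad\mathcal G=\{\gamma\le c_1,\ \tau\le c_1\sqrt n\}.$$
Since $EN\le\varepsilon R$, the Chernoff bound gives
$$P(\mathcal G^c)\le Ce^{-cR}+Ce^{-cn}.\tag{9}$$
If $r\le1$ then $\psi\ge c/R$, and if $r\ge1$ then $R\ge n$. So (9) is at most $C\psi+Ce^{-cn}$. Since also $\psi\ge\bar\Phi(r)/n$, it is $o(\psi)$ under the assumptions of Theorem 2.

On $\mathcal G$, Lemmas 6 and 7 give
$$|\hat r/r-1|\le C\gamma,\qquad c/R\le\hat\varepsilon\le C(N+1)/R\le C\gamma^3 .$$
Hence $k\le2+\hat r^{-2}\log^2(n\hat r^2)\le K$, and the procedure does not abort.

If it uses $\check v_S$, then $r^{10}\ge c/\hat\varepsilon$. In that case Lemma 6(b) applies and $e^{-cr}\le C\hat\varepsilon$. In either case $|r_s/r-1|\le C(1/n+1/\sqrt R)$.

Put $\mu=|\langle\theta,w\rangle|$. On $\mathcal G$, both $\mu/r$ and $\hat r/r$ are therefore within $1/30$ of one, and Section 4.3 applies.

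### Step 2: reduction to the scalar smoother

Let $\varsigma=\operatorname{sign}\langle\hat v_{[n]},\eta\rangle$, which does not depend on $i$. On $\mathcal G$, the vector $\hat v_{[n]}$ is close to $\varsigma\eta/\sqrt n$, and $v$ is close to $\pm\eta_S/\sqrt s$. The sign rule thus gives $\langle\theta,w\rangle=\varsigma\mu$. The smoother is odd in $Y$. So, on $\mathcal G$, $\varsigma\hat\eta_i$ is the output obtained with $\tilde w=w\operatorname{sign}\langle\theta,w\rangle$.

For each $K_0\le n/8$, the event that there is no abort and $K=K_0$ is determined by $X_F$. On this event, $(\tilde w,\hat r,\hat\delta,k)$ depends only on the columns at distance more than $K_0$ from $i$. Given these columns and $\eta$, the projections on $\tilde w$ inside the window are exactly $\mu\eta_j+N(0,1)$, independently.

Let $\mathsf e$ be the scalar error probability of Section 4.3, evaluated at the realized $(\eta,\mu,\hat r,\hat\delta,k)$. Summing over $K_0$ gives
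$$P(\hat\eta_i\ne\varsigma\eta_i)\le2P(\mathcal G^c)+E[\mathsf e;\mathcal G].\tag{10}$$
If $r^2>n$, then (7), (8) and $q\ge1/n$ give $\mathsf e\le Cn^2\bar\Phi(0.9r)\le Ce^{-cn}$ on $\mathcal G$. From now on assume $r^2\le n$.

### Step 3: accuracy of the parameters

Put $\Xi=\Gamma^{2/3}+\tau$. On $\mathcal G$ we have $(N+1)/R\le\Gamma\varepsilon\le C\Gamma^2\hat\varepsilon$ and $1/R\le C\hat\varepsilon$. Lemma 6 gives
$$|\hat r/r-1|+|\mu/r-1|\le C\Xi\hat\varepsilon^{1/3},\qquad(1+r)|\mu-r|\le C\Xi\Big(\hat\varepsilon^{2/15}+\frac{1+r}{\sqrt n}\Big).\tag{11}$$
For the second bound, use $1+r^2\le C\hat\varepsilon^{-1/5}$ when $v=\hat v_S$, and $(1+r^2)e^{-cr}\le C\hat\varepsilon$ when $v=\check v_S$.

### Step 4: the upper bound in Theorem 1

Let $m_-$ be the largest integer $m\le n/8$ such that $[i-m,i]\subset[n]$ and $\eta$ is constant there. Define $m_+$ similarly on the right. Put
$$x_0=\delta(1+r^{-2}),\qquad H_\pm=x_0^{1/2}+x_0^{-1/2}e^{-r^2m_\pm/10},\qquad H=H_-H_+ .$$
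On $\mathcal G$, the following hold:

- $\bar\Phi(\mu)\le e^{C\Xi}\bar\Phi(r)$, by (11).
- $x^{\pm\alpha}\le e^{C\Xi}x_0^{\pm1/2}$, by (11), $\hat\varepsilon\le x\le3$ and Lemma 7(a).
- $e^{-\hat r^2(k-1)/5}\le C\hat\varepsilon^2\le Cx^2$, by the choice of $k$.

Apply (7), and Lemma 8 with $p=\alpha$ and $m=\min(m_\pm,k)$. This gives
$$\mathsf e\le Ce^{C\Xi}\,\bar\Phi(r)\,H\quad\text{on }\mathcal G.\tag{12}$$

Conditioning on $(m_-,m_+)$ does not change the law of the noise or of the switches inside $F$. It leaves $N$ stochastically at most $2+\mathrm{Bin}(n,\delta)$. Lemmas 6 and 7 therefore hold uniformly under this conditioning. In particular, for every $t$,
$$E[e^{t\Xi}\mid m_-,m_+]\le C_t.\tag{13}$$

The variables $m_\pm$ are independent. Each value of $m_-$, except the largest possible one, has probability at most $\delta$. Since $e^{-cR}\le C/R\le Cx_0$,
$$EH_-\le Cx_0^{1/2}+x_0^{-1/2}e^{-r^2(i-1)/10},$$
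and similarly for $H_+$. Put $d_i=\min(i-1,n-i)$. On the side of the more distant endpoint, the last term is at most $Cx_0^{1/2}$. Hence
$$EH\le Cx_0+Ce^{-r^2d_i/10},\qquad\frac1n\sum_ie^{-r^2d_i/10}\le\frac{Cx_0}{n\delta}.\tag{14}$$

By (10) and (12)–(14), the risk at $\theta$ is at most $C\psi+Ce^{-cn}$. As $\psi$ is nonincreasing in $r$, the bound holds for the supremum over $\|\theta\|\ge\Delta$. Finally, $\psi\ge\bar\Phi(r)/n$, so $e^{-cn}\le C\psi$ when $r^2\le c_0n$ with $c_0$ small.

### Step 5: the upper bound in Theorem 2

First let the sequence $\theta$ itself satisfy $\varepsilon\to0$ and $r^2=o(n)$. Let $\mathcal T\subset\mathcal G$ be the event on which
$$|\hat r/r-1|+|\mu/r-1|\le\varepsilon^{1/4},\qquad|\hat\delta/\delta-1|+(1+r)|\mu-r|\le o_n .$$
By (11) and Lemma 7(b), we can choose $o_n\to0$ so that $P(\mathcal T^c\mid m_-,m_+)\to0$ uniformly. By (12), (13) and the conditional Cauchy–Schwarz inequality,
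$$E[\mathsf e;\mathcal G\setminus\mathcal T]\le o(1)\bar\Phi(r)EH .$$
The average of this bound over $i$ is $o(\psi)$.

On $\mathcal T$ we have $k\le k_*:=\lceil2+2r^{-2}\log^2(1/\varepsilon)\rceil=o(n)$. By (14) and $n\delta\to\infty$, the sites with $d_i<k_*$ contribute $o(\psi)$. It remains to show that $E[\mathsf e;\mathcal T]\le(1+o(1))\psi^*$, uniformly over the other sites.

**Case (A): $r\to\infty$.** On $\mathcal T$ we have $x=q$, $q\sim e^{-L}$, $q^\alpha\sim e^{-L/2}$ and $\bar\Phi(\mu)\sim\bar\Phi(r)$. Define
$$(\omega_\pm,Q_\pm)=\begin{cases}(q,\ A^\pm_{i\pm1}Z_{i\pm1})&\text{if }\eta_{i\pm1}=\eta_i,\\ (1/q,\ 0)&\text{otherwise.}\end{cases}$$
By (8), $A_i^-A_i^+\le\omega_-\omega_++Q$, where $Q=\omega_-Q_++Q_-\omega_++Q_-Q_+$. Writing $E_Y$ for expectation over the scalar noise,
$$\mathsf e\le\mathsf p\Big(\frac{\omega_-\omega_+}{1-1/r}\Big)+E_Y\,\mathsf p(rQ).$$

By Lemma 8, on $\mathcal T$,
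$$E_YQ_\pm^\alpha\le Ce^{-r^2/10}\big(\delta^{1/2}+\delta^{-1/2}e^{-r^2(m_\pm-1)/10}\big)\mathbf 1_{m_\pm\ge1},\qquad\omega_\pm^\alpha\le C\big(\delta^{1/2}+\delta^{-1/2}\mathbf 1_{m_\pm=0}\big).$$
These bounds depend only on $m_\pm$. Their means are at most $Ce^{-r^2/10}\sqrt\delta$ and $C\sqrt\delta$. By (7) and the independence of $m_-$ and $m_+$, the term $E_Y\mathsf p(rQ)$ contributes at most $Cre^{-r^2/10}\delta\bar\Phi(r)=o(\psi)$.

In the first term, $\omega_-\omega_+=q^{2j}$, where $j=1,0,-1$ with probabilities $(1-\delta)^2$, $2\delta(1-\delta)$ and $\delta^2$. By (1), this term equals
$$e^{-jL}\bar\Phi(r)\big(e^{-j^2L^2/(2r^2)}+o(1)\big),$$
uniformly on $\mathcal T$. By (2), its contribution is at most $(1+o(1))G(r)$.

**Case (B): $r$ bounded.** On $\mathcal T$ we have $x\asymp\varepsilon$ and $kr^2\asymp\log^2(1/\varepsilon)$. The switches in the window are independent of $X_F$, which determines $(\hat r,\hat\delta,k)$. Condition on $X_F$.

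Two or more switches occur in the window with probability at most $2(k\delta)^2=o(\varepsilon)$. If there is no switch, Markov's inequality and Lemma 8 with $p=3/4$ give $\mathsf e\le C\varepsilon^{3/2}$.

Suppose there is exactly one switch, at position $t$. Let $\mathsf e_t$ be the error probability when the true amplitude is $\hat r$. By (3), $\mathsf e\le\mathsf e_t+C\varepsilon^{1/4}\log(1/\varepsilon)$. These paths therefore contribute at most $\delta\sum_t\mathsf e_t+o(\varepsilon)$.

The smoother is the Bayes rule in the model $(\hat r,\hat\delta)$. In that model it does at least as well as the following rule. Compute the signs of the sums of $Y$ over the left and right halves of the window. If they agree, output the common sign. Otherwise treat them as the end labels and apply the test attaining $\kappa_k(\hat r)$.

If there is at most one switch, then at least one half is constant and carries the label $\eta_i$. The rule then errs only if such a half has the wrong sign, or if there is a switch and the test errs with the correct end labels. Thus
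$$\hat\delta(1-\hat\delta)^{2k-1}\sum_t\mathsf e_t\le2(k\hat\delta)^2+2\bar\Phi(\hat r\sqrt k)+\hat\delta\kappa_k(\hat r).$$
The first two terms on the right are $o(\varepsilon)$. By Lemma 5(a), $\kappa_k(\hat r)\le\kappa(r)+o(r^{-2})$. Since $k\hat\delta\to0$, we obtain $E[\mathsf e;\mathcal T]\le(1+o(1))\delta\kappa(r)$.

**The supremum over $\theta$.** Now let $r$ correspond to $\Delta$, and take any sequence $\theta$ with effective signal $r'\ge r$. Pass to a subsequence. If $r'^2\ge c'n$ for some $c'>0$, the risk is exponentially small in $n$ by Step 4, and hence is $o(\psi^*)$. Otherwise $r'^2=o(n)$, and the preceding argument applies at $r'$. Finally, $\psi^*(r')\le(1+o(1))\psi^*(r)$. This follows from the monotonicity of $G$ if $r\to\infty$, from that of $\kappa$ if $r'$ is bounded, and from $\psi^*(r')=o(\delta)$ if $r$ is bounded and $r'\to\infty$.

## 6. Lower bounds in Theorems 1 and 2

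Draw $\theta$ uniformly from the sphere of radius $\Delta$. Let $1\le k\le n/8$ and $k<i\le n-k$. Put $I=\{j:|j-i|<k\}$ and $S=[n]\setminus I$. Let $B_k$ be the minimum, over such $i$, of the Bayes error for $\eta_i$ given $(X,\eta_S)$.

**Lemma 9.** Suppose $R\ge C$.

(a) For $1\le t\le c\sqrt R$, we have $B_1\ge(1-C/t)\,G(r+Ct/\sqrt n)$.

(b) With $M=kr^2$,
$$B_k\ge\delta(1-\delta)^{2k-1}\Big[\kappa_k(r)-\frac{Ck(1+M)^2}{\sqrt R}\Big].$$

*Proof.* Use the notation of Section 4.1. Put $T=X_Sv_0$, $w=T/\|T\|$, $\mu=\langle\theta,w\rangle$ and $\nu=\nu(v_0)$. Then $E\nu\le C$, and $(\theta,T)$ is independent of $\eta$. Given $\eta_S$, the rest of $X_S$ is noise independent of everything else, and we discard it. Reveal $\mu$ to the statistician as well.

By (4) and (5), on the event $\nu\le\sqrt{R_s}/2$,
$$|\mu-r_s|\le C\nu/\sqrt n,\qquad b:=a-\mu^2=\frac{a\|W'v_0\|^2}{\|T\|^2}\le\frac{4a\|W'v_0\|^2}{D^2}.\tag{15}$$

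By rotational invariance, given $(T,\mu)$, the vector $\theta_\perp=\theta-\mu w$ is uniform on the sphere of radius $\sqrt b$ in $w^\perp$. Given $(T,\mu,\eta)$, the observations in $I$ split into two independent parts. These are the projections $Y_j=\mu\eta_j+N(0,1)$ and the orthogonal components $X_j^\perp=\eta_j\theta_\perp+\xi_j^\perp$. The second part is absent if $d=1$.

(a) For $k=1$, the law of $X_i^\perp$ does not depend on $\eta_i$. So the Bayes error given $(T,\mu)$ is $G(|\mu|)$. Apply (15) on the event $\nu\le t$.

(b) Let $\theta_\perp'$ be an independent copy of $\theta_\perp$. A coordinate of a uniform unit vector in $\mathbb R^{d-1}$ is sub-Gaussian with variance proxy $1/(d-1)$. So the likelihood ratio of $X_I^\perp$ against pure noise has second moment
$$E\exp\big(|I|\langle\theta_\perp,\theta_\perp'\rangle\big)\le\exp\frac{|I|^2b^2}{2(d-1)}.$$
The total variation distance from pure noise is therefore at most $Ckb/\sqrt{d-1}$. On the event in (15), the expectation of this bound is at most $Cka/D\le CM/\sqrt R$.

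By (3) and (15), replacing the amplitude $\mu$ by $r$ in $Y$ costs at most $C\sqrt M(\nu/\sqrt R+M/R)$ in total variation. The event in (15) fails with probability at most $C/\sqrt R$.

Hence, for each fixed path, the data are within total variation distance $C(1+M)^2/\sqrt R$ of scalar data with amplitude $r$, together with independent variables whose law does not depend on the path.

Keep only the paths with exactly one switch in $[i-k,i+k]$. Each of the $2k$ switch positions has probability $\delta(1-\delta)^{2k-1}$, and all give the same conditional law of $\eta_S$. The definition of $\kappa_k$ now gives (b). $\square$

We pass to the clustering loss by orienting an estimator with the revealed labels, as in [KN]. Given $\tilde\eta$, choose its sign by majority agreement with $\eta_S$. If $\ell(\tilde\eta,\eta)<1/4$, this is the sign that attains the loss. Therefore
$$(1-2k/n)B_k\le E\,\ell(\tilde\eta,\eta)+P\big(\ell(\tilde\eta,\eta)\ge1/4\big)\le5E\,\ell(\tilde\eta,\eta).\tag{16}$$

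**Theorem 1.** Decrease $\varepsilon_0$ if necessary. There are three cases.

- If $1\le r^2\le n$, Lemma 9(a) with a large constant $t$ gives $B_1\ge c\delta\bar\Phi(r)$.
- If $r<1$ and $\varepsilon\le\varepsilon_0$, take $k=\lceil r^{-2}\rceil$. Then $M\le2$, $k/n\le k\delta\le2\varepsilon_0$ and $\kappa_k(r)\ge2k\bar\Phi(\sqrt2)$. Lemma 9(b) gives $B_k\ge c\varepsilon$.
- If $\varepsilon>\varepsilon_0$, increase $\Delta$ until $\varepsilon=\varepsilon_0$. This cannot increase $\Psi$, and one of the preceding cases then gives a constant lower bound.

With (16), this proves $\Psi\ge c\psi$. $\square$

**Theorem 2.** We first remove the factor $5$ from (16). Let $u=\operatorname{sign}\hat v_{[n]}$. By Lemma 6 and (9), $\ell(u,\eta)\le1/20$ except with probability $o(\psi)$.

Given any estimator $\tilde\eta$, replace it by $u$ whenever $\ell(\tilde\eta,u)>1/10$. The loss $\ell$ satisfies the triangle inequality. So, when $\ell(u,\eta)\le1/20$, the modified estimator has loss no larger than that of $\tilde\eta$, and at most $3/20$. Applying the first inequality of (16) to it gives
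$$\Psi\ge(1-2k/n)B_k-o(\psi).$$

In case (A), take $k=1$ and let $t\to\infty$ with $tr/\sqrt n\to0$. Lemma 9(a) and (2) give $B_1\ge(1-o(1))G(r)$.

In case (B), take $k=\lceil r^{-2}\log(1/\varepsilon)\rceil$. Then $k/n\le k\delta\to0$, and $\kappa_k(r)\sim\kappa(r)$ by Lemma 5(b). The error term in the bracket of Lemma 9(b) is $O(r^{-2}\sqrt\varepsilon\log^3(1/\varepsilon))=o(\kappa(r))$. Hence $B_k\ge(1-o(1))\delta\kappa(r)$.

The two special cases in the theorem follow from Lemma 5(c). $\square$

## 7. Proof of Theorem 3

Put $\Lambda=n\delta\bar\Phi(r)$. By Mills' inequalities,
$$-2\log\Lambda=r^2+\log(1+r^2)-2\log(n\delta)+O(1).$$
The explicit part of the right side lies in $[0,\log2]$ when $z_n=0$, and its derivative in $r^2$ lies in $[1,2]$. So $z_n\to+\infty$ if and only if $\Lambda\to0$, and $z_n\to-\infty$ if and only if $\Lambda\to\infty$.

If $\Lambda\to0$, then $r\to\infty$, and Theorem 1 gives $n\widehat\Psi\to0$. Statement 2 implies statement 3, which implies statement 4 by Markov's inequality.

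It remains to bound the failure probability along sequences with $\liminf\Lambda>0$. By increasing $\Delta$ we may assume $r\ge1$, which changes $\Lambda$ by a bounded factor. Note that $\bar\Phi(r)\ge c/n$, so $r=O(\sqrt{\log n})$.

Under the spherical prior, the posterior probability of a path $u$ is proportional to its prior probability times a strictly increasing function of $\|Xu\|$. The posterior mode maximizes the probability of exact recovery. Put $\tilde X_j=\eta_jX_j$. Given $\theta$, these vectors are i.i.d. $N(\theta,I)$ and independent of $\eta$. Let
$$\mathcal E_i=\Big\{\Big\langle\tilde X_i,\sum_{j\ne i}\tilde X_j\Big\rangle<0\Big\}.$$
Suppose $\eta_{i-1}\ne\eta_{i+1}$ and $\mathcal E_i$ occurs. Then flipping $\eta_i$ preserves the prior probability and increases $\|X\eta\|$, so the posterior mode is not $\pm\eta$.

Fix $i\ne i'$. Take $S=[n]\setminus\{i,i'\}$, and define $T,w,\mu$ as in Lemma 9. Then
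$$\mathcal E_i=\Big\{\langle\tilde X_i,w\rangle<-\frac{\langle\tilde X_i,\tilde X_{i'}\rangle}{\sqrt{n-2}\,\|T\|}\Big\}.$$
With probability $1-O(n^{-3})$, (15) and Gaussian tail bounds give
$$|\mu-r|\le\frac{C\log n}{\sqrt n},\qquad\|T\|\ge D/2,\qquad|\langle\tilde X_i,\tilde X_{i'}\rangle|\le a+C\sqrt{a+d}\,\log n .$$
The threshold in $\mathcal E_i$ is then $O(\log n/\sqrt n)=o(1/r)$. Given $(\theta,T)$, the two projections on $w$ are independent $N(\mu,1)$ variables. Hence
$$P(\mathcal E_i)\sim\bar\Phi(r),\qquad P(\mathcal E_i\cap\mathcal E_{i'})\sim\bar\Phi(r)^2 .$$

Let $V$ count the even $i<n$ for which $\eta_{i-1}\ne\eta_{i+1}$ and $\mathcal E_i$ occurs. These label events are independent. Thus $EV\sim(1-\delta)\Lambda$ and $EV(V-1)\sim(EV)^2$. By Cauchy–Schwarz,
$$P(V>0)\ge(1-o(1))\frac{EV}{1+EV}.$$
This is bounded away from zero, and it tends to one if $\Lambda\to\infty$. $\square$

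## 8. Proof of Theorem 4

Recall that $\ell(u,\eta)=\frac12-|\langle u,\eta\rangle|/(2n)$.

### Impossibility

We use the second moment method, as in [BMVVX, PWBM]. Take the spherical prior. Let $\mathcal L_\eta$ be the likelihood ratio of $X$ given $\eta$ against pure noise, and write $E_0$ for expectation under pure noise. Let $\eta'$ be an independent copy of $\eta$, and put $O=\langle\eta,\eta'\rangle/\sqrt{n\chi}$. Then
$$E_0\mathcal L_\eta\mathcal L_{\eta'}=E_{\theta,\theta'}\exp\big(\langle\theta,\theta'\rangle\langle\eta,\eta'\rangle\big)\le e^{\lambda O^2/2}.$$

We use the inequality of León and Perron [LP]. For a stationary reversible finite chain with second eigenvalue $\beta\ge0$, the average of $n$ values of a $[0,1]$-valued function exceeds its mean by $t$ with probability at most $\exp(-2nt^2\frac{1-\beta}{1+\beta})$.

The chain $(\eta_j\eta_j')$ has $\beta=(1-2\delta)^2$, so $P(|O|\ge t)\le2e^{-t^2/2}$. If $\limsup\lambda<1$, it follows that $E[O^2e^{\lambda O^2/2}]$ is bounded. For any estimator,
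$$E\langle\tilde\eta,\eta\rangle^2\le nE\big\|E[\eta\eta^\top\mid X]\big\|_F=nE_0\big\|E_\eta[\eta\eta^\top\mathcal L_\eta]\big\|_F\le n\big(n\chi E[O^2e^{\lambda O^2/2}]\big)^{1/2}.$$
This is $o(n^2)$, because $\chi\asymp1/\delta=o(n)$. Hence $\Psi\to1/2$.

### Achievability

In this part, constants may depend on the two lower limits in the theorem. "With high probability" means with probability tending to one.

Let $\Sigma=E\eta\eta^\top=((1-2\delta)^{|i-j|})_{i,j}$ and $t=\operatorname{tr}\Sigma^2$. Then $\|\Sigma\|\le1/\delta$ and $t\sim n\chi$. Put
$$b=n/\sqrt t\asymp\sqrt{n\delta},\qquad\omega=b^{-1/2},\qquad\|v\|_*^2=n\,v^\top\Sigma^{-1}v .$$
Take any sequence $\theta$ with $\|\theta\|\ge\Delta$. The assumptions give
$$b\to\infty,\qquad b\le C\sqrt d,\qquad an\ge(1+c)\,b\sqrt d.\tag{17}$$

Let $\hat v$ be a unit top eigenvector of the quadratic form
$$Q(v)=\|Xv\|^2-(d+b\sqrt d)\|v\|^2-(1+\sqrt d/b)(1+\omega)^2\|v\|_*^2 .$$
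For unit $v$, with $y(v)=(1+\omega)\|v\|_*$, this can be written as
$$Q(v)=\|Xv\|^2-\big(\sqrt d+y(v)\big)^2-\frac{\sqrt d}b\big(y(v)-b\big)^2.\tag{18}$$

**Step 1: the noise.** Let $g=W^\top\theta/\|\theta\|$. We claim that, with high probability,
$$|\langle g,v\rangle|\le y(v)\quad\text{and}\quad\|Wv\|\le\sqrt d+y(v)\qquad\text{for all unit }v.\tag{19}$$

We have $g^\top\Sigma g/n=1+O_P(1/b)$. By Cauchy–Schwarz, with high probability $|\langle g,v\rangle|\le(1+\omega/2)\|v\|_*$ for all $v$. This proves the first bound. It also shows that the $1$-Lipschitz function
$$g\mapsto\sup_{\|v\|=1}\big[\langle g,v\rangle-(1+\omega/2)\|v\|_*\big]$$
has median at most $0$, and hence mean at most $C$.

The Sudakov–Fernique inequality, in the form of [C], states that of two Gaussian processes with equal means, the one with smaller increment variances has the smaller expected supremum. Apply it to $w^\top Wv$ and $\langle g',w\rangle+\langle g,v\rangle$, where $w,v$ are unit vectors and $g'$ is an independent standard Gaussian vector. Subtract $(1+\omega/2)\|v\|_*$ from both. This gives
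$$E\sup_{\|v\|=1}\big[\|Wv\|-(1+\omega/2)\|v\|_*\big]\le\sqrt d+C .$$
For unit $v$ we have $\omega\|v\|_*\ge\omega\sqrt{n\delta}\to\infty$. Gaussian concentration now proves (19).

**Step 2: a test vector.** We claim that $Q(\hat v)\ge c\,an$ with high probability. The proof uses sequential Gaussian conditioning, as in [B].

Fix an integer $m$ and put $w_0=\theta/\|\theta\|$. For $l=0,\dots,m-1$, define successively:

- $x_l=X^\top w_l$;
- $z_l$, the component of $x_l$ orthogonal to $\{e_j,\Sigma e_j,\Sigma x_j:j<l\}$;
- $e_l=\Sigma z_l/\|\Sigma z_l\|$;
- $w_{l+1}$, the normalized component of $Xe_l$ orthogonal to $w_0,\dots,w_l$.

By construction, the $e_l$ are orthonormal, they are also orthogonal for $\|\cdot\|_*$, and $e_l\perp x_j$ for $j<l$. Thus
$$Xe_l=\alpha_lw_l+\beta_lw_{l+1},\qquad\alpha_l=\langle x_l,e_l\rangle,\quad\beta_l\ge0 .$$

At each stage, given $\eta$ and the products already computed, the block of $X$ orthogonal to the vectors already used is standard Gaussian. Its mean vanishes because $w_0$ is parallel to $\theta$. Hence $\beta_l^2$ is chi-square with $d-l-1$ degrees of freedom, and $\beta_l=\sqrt d+O_P(1)$.

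Likewise, for $l\ge1$, the vector $x_l$ agrees modulo $\operatorname{span}(e_j:j<l)$ with a standard Gaussian vector $g_l$ independent of the past. So $\alpha_l=\langle g_l,e_l\rangle$, and $\|z_l-g_l\|=O_P(1)$ because at most $3l$ directions are removed. Since $\|\Sigma\|=o(\sqrt t)$ and $\|\Sigma\|=o(n)$, we have $\|\Sigma z_l\|^2=t(1+o_P(1))$, while $z_l^\top\Sigma z_l$ and $g_l^\top\Sigma z_l$ both equal $n(1+o_P(1))$. Therefore
$$\alpha_l=b(1+o_P(1)),\qquad\|e_l\|_*=b(1+o_P(1))\qquad(l\ge1).$$

For $l=0$ we have $z_0=x_0=\sqrt a\,\eta+g$. The sum $\sum_j\eta_j\eta_{j+h}$ has variance at most $2hn$. So $\eta^\top\Sigma\eta$ has mean $t$ and standard deviation at most $C\sqrt n\,\delta^{-3/2}=o(t)$. The cross term $\sqrt a\,\eta^\top\Sigma g$ is $O_P(\sqrt{an}/\delta)=o_P(at)$. Hence $x_0^\top\Sigma x_0=(at+n)(1+o_P(1))$. It follows that, with high probability,
$$\alpha_0^2\ge\delta\,x_0^\top\Sigma x_0\ge c\,an,\qquad\|e_0\|_*^2=\frac{n\alpha_0^2}{x_0^\top\Sigma x_0}=\frac{b^2\alpha_0^2}{b^2+an}(1+o_P(1)).$$

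Take $v=\sum_{l<m}c_le_l$ with $c_l=1-l/m$. Then $\|Xv\|^2=\alpha_0^2+\sum_{l=1}^m(c_l\alpha_l+c_{l-1}\beta_{l-1})^2$, where the term $c_m\alpha_m$ is zero. Use the identity
$$(c_lb+c_{l-1}\sqrt d)^2-(d+b\sqrt d)c_{l-1}^2-(b^2+b\sqrt d)c_l^2=-b\sqrt d\,(c_l-c_{l-1})^2 .$$
It gives
$$Q(v)=\alpha_0^2\Big(1-\frac{b^2+b\sqrt d}{b^2+an}+o_P(1)\Big)-b\sqrt d\Big(\frac1m+o_P(1)\Big).$$
By (17), the first term is at least $c\,an$ with $c$ independent of $m$, and $b\sqrt d\le an$. Choose $m$ large. Since $\|v\|^2\le m$, the claim follows.

**Step 3: correlation and rounding.** Put $\rho=|\langle\hat v,\eta\rangle|/\sqrt n$ and $y=y(\hat v)$. We have
$$\|Xv\|^2-\|Wv\|^2=a\langle\eta,v\rangle^2+2\sqrt a\langle\eta,v\rangle\langle g,v\rangle .$$
By (18), (19) and Step 2, with high probability
$$c\,an\le an\rho^2+2\sqrt{an}\,\rho\,y-\frac{\sqrt d}b(y-b)^2 .$$
Since $\rho\le1$, this inequality and (17) force $y\le C\sqrt{an}$. Substituting back gives $c\le\rho^2+C\rho$, so $\rho\ge c_2$ for a constant $c_2>0$.

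Draw independent signs $\tilde\eta_j$ whose means are $c_2\sqrt n\,\hat v_j/2$, clipped to $[-1,1]$. Clipping changes a number $x$ by at most $x^2$. On the event $\rho\ge c_2$,
$$\big|E[\langle\tilde\eta,\eta\rangle\mid X,\eta]\big|\ge c_2^2n/2-c_2^2n/4 .$$
Hence $\limsup\Psi\le1/2-c_2^2/8$. $\square$
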